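# The sharp reduction number of socle ideals of deep parameter ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an unmixed local ring of dimension $d\ge2$ whose completion has non-Cohen–Macaulay locus of dimension at most $p$, where $p\ge1$. We prove that $I=Q:\mathfrak m$ satisfies $I^{p+1}=QI^p$ for every parameter ideal $Q$ in a sufficiently high power of $\mathfrak m$. The exponent is optimal for every $p$ and every $d\ge p+2$. In particular, the equality $I^2=QI$, known for generalized Cohen–Macaulay rings, extends to all unmixed rings of dimension three, and can fail in dimension four. We also treat $Q:J$ for every $\mathfrak m$-primary ideal $J$.

## 1. Introduction

Let $(A,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge2$. For ideals $Q\subseteq I$ put
$$r_Q(I)=\inf\{n\ge0: I^{n+1}=QI^n\}.$$
We say that a statement holds **for deep $Q$** if there is an $\ell$ such that it holds for every parameter ideal $Q\subseteq\mathfrak m^\ell$. The ring $A$ is **unmixed** if $\dim\widehat A/P=d$ for all $P\in\operatorname{Ass}\widehat A$.

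### Previous results

Let $I=Q:\mathfrak m$.

* In a non-regular Cohen–Macaulay ring, $I^2=QI$ for every parameter ideal $Q$ (Corso, Huneke, Polini and Vasconcelos [CHV, CP, CPV]).
* Goto and Sakurai proved $I^2=QI$ for deep $Q$ in Buchsbaum rings [GS, Theorem 3.11]. In general unmixed rings they proved it for special parameter ideals, built from strong $d$-sequences [GS, Theorem 2.1, Corollary 2.13].
* Cuong and Truong proved $I^2=QI$ for deep $Q$ in generalized Cohen–Macaulay rings [CT, Theorem 1.2]. To my knowledge this is the most general previous theorem giving the equality for all deep $Q$.
* Analogues for $Q:\mathfrak m^q$ are due to Wang [W] for Cohen–Macaulay rings, to Goto, Horiuchi and Sakurai [GHS] for Buchsbaum rings, and to Horiuchi [H] for generalized Cohen–Macaulay rings. The last two assume $\operatorname{depth}\operatorname{gr}_{\mathfrak m}(A)\ge2$.

For any ring of multiplicity greater than one, $\mathfrak mI=\mathfrak mQ$ [GS, Proposition 2.3]. The classical determinant trick then bounds $r_Q(I)$ by the embedding dimension.

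### New results

Put
$$\nu(A)=\max\bigl(\{1\}\cup\{\dim\widehat A/P:\ \widehat A_P\text{ is not Cohen–Macaulay}\}\bigr).$$

**Theorem A.** *Suppose that $A/H^0_{\mathfrak m}(A)$ is unmixed, and let $p=\nu(A)$. Then for deep $Q$ the ideal $I=Q:\mathfrak m$ satisfies*
$$I^{p+1}=QI^p.$$

A generalized Cohen–Macaulay ring satisfies the hypothesis, and its completion is Cohen–Macaulay away from the closed point. So Theorem A contains [GS, Theorem 3.11] and [CT, Theorem 1.2] for $d\ge2$. It also gives $I^2=QI$ when the non-Cohen–Macaulay locus is a curve.

Unmixed rings satisfy $\nu(A)\le\max\{1,d-2\}$. If $\widehat A$ is normal, then $\nu(A)\le\max\{1,d-3\}$. Hence $I^2=QI$ for deep $Q$ in **every unmixed ring of dimension three** and **every analytically normal ring of dimension four**.

Next let $A$ be unmixed and let $J$ be $\mathfrak m$-primary. Form $B=A:J$ in the total quotient ring, and let $\rho(J)$ be the least $n\ge1$ with $B^{n+1}=B^n$. We shall see that $\rho(J)$ is finite.

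**Theorem B.** *Let $A$ be unmixed and fix an $\mathfrak m$-primary ideal $J$. For deep $Q$,*
$$\rho(J)\le r_Q(Q:J)\le\max\{\rho(J),\nu(A)\}.$$

Thus if $\nu(A)=1$, the reduction number is exactly $\rho(J)$. In that case $(Q:J)^2=Q(Q:J)$ for deep $Q$ if and only if $A:J$ is a ring. This holds for every $J$ when $\operatorname{depth}A\ge2$, with no assumption on $\operatorname{gr}_{\mathfrak m}(A)$.

**Theorem C.** *Let $p\ge2$ and $d\ge p+2$, and let $k$ be a field with at least $p$ elements. There is a complete unmixed local $k$-algebra $A$ of dimension $d$ with $\nu(A)=p$ such that every power of $\mathfrak m$ contains a parameter ideal $Q$ with $r_Q(Q:\mathfrak m)=p$. If $d\ge p+3$, one can take $A$ to be a domain.*

So for every $d\ge3$, the best bound for deep $Q$ in unmixed rings of dimension $d$ is exactly $d-2$. Section 5 shows that without unmixedness there is no bound in terms of $d$ and $\nu(A)$.

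## 2. Relations among parameters

Completion changes none of $r_Q$, $\nu$ and $\rho$. For $\rho$, note that $B=t^{-1}(tA:_AJ)$ for any nonzerodivisor $t\in J$. Until the proof of Theorem A we therefore assume that $A$ is complete and unmixed. We fix $J$ and put $p=\nu(A)$.

We use the Artin–Rees lemma in the following form.

**(AR)** Given a map $h:M\to N$ of finite $A$-modules and an integer $s$, we have $h^{-1}(\mathfrak m^\ell N)\subseteq\ker h+\mathfrak m^sM$ for $\ell\gg0$.

Apply this to multiplication by a nonzerodivisor in $J$. It shows that $Q:J$ lies in any prescribed power of $\mathfrak m$ for deep $Q$.

Part (i) of the next lemma is a variant of the uniform annihilator theorems of Roberts [R] and Schenzel [S]. Part (iii) is standard.

**Lemma 2.1.** *There are an ideal $\mathfrak b$, possibly equal to $A$, with $\dim A/\mathfrak b\le p$, and an integer $c\geq 1$, with the following properties. Let $Q=(a_1,\dots,a_d)$ be a parameter ideal, and let $f\in A[T_1,\dots,T_d]$ be a form with $f(a)=0$. Then:*

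*(i) $\mathfrak bf\subseteq QA[T]$;*

*(ii) if $Q\subseteq\mathfrak m^\ell$ and $\ell\ge c$, then $f\in\mathfrak m^{\ell-c}A[T]$.*

*Moreover, (iii) $H^1_{\mathfrak m}(A)$ has finite length.*

*Proof.* Write $A=G/\mathfrak k$, with $(G,\mathfrak n)$ a complete Gorenstein local ring of dimension $d$. Suppose $Q\subseteq\mathfrak m^\ell$ with $\ell\ge1$. Lift the $a_i$ to $\mathfrak n^\ell$. By prime avoidance, we can alter the lifts successively by elements of $\mathfrak k\cap\mathfrak n^\ell$ to obtain a system of parameters $\tilde a$ of $G$.

Let $M$ be a maximal Cohen–Macaulay $G$-module, and let $\sigma:A\to M$ be $G$-linear. The sequence $\tilde a$ is $M$-regular. Hence a form with coefficients in $M$ that vanishes at $\tilde a$ has all its coefficients in $(\tilde a)M$ [BH, Theorem 1.1.7]. So every coefficient $f_\gamma$ of $f$ satisfies
$$\sigma(f_\gamma)\in(\tilde a)M.\tag{1}$$

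(i) By [AB] there is an exact sequence $0\to Y\to M\to A\to0$ of finite $G$-modules, with $M$ maximal Cohen–Macaulay and $\operatorname{pd}_GY<\infty$. Put $\mathfrak b=\operatorname{Ann}_A\operatorname{Ext}^1_G(A,Y)$.

If $A_P$ is Cohen–Macaulay, it is maximal Cohen–Macaulay over $G_P$, because $A$ is equidimensional. Then $\operatorname{Ext}^1_G(A,Y)_P=0$. Thus $\dim A/\mathfrak b\le p$.

For $b\in\mathfrak b$, multiplication by $b$ on $A$ factors as $A\xrightarrow{\sigma}M\to A$. Now (1) gives $bf_\gamma\in Q$.

(ii) Since $G$ is Gorenstein and $\operatorname{Ass}_GA\subseteq\operatorname{Ass}G$, the module $A$ embeds in a finite free module $G^g$. By (1), $f_\gamma\in A\cap\mathfrak n^\ell G^g$. The Artin–Rees lemma supplies $c$.

(iii) The Matlis dual of $H^1_{\mathfrak m}(A)$ is $\operatorname{Ext}^{d-1}_G(A,G)$. This vanishes at primes of height less than $d-1$. At a prime $P$ of height $d-1$ it is dual to $H^0_{PG_P}(A_P)$, which is zero because $A$ is unmixed and $d\ge2$. ∎

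Let $\widetilde A=\bigcup_s(A:\mathfrak m^s)$, a subring of the total quotient ring. Since $\widetilde A/A\cong H^1_{\mathfrak m}(A)$, it is a finite $A$-module. The chain $A\subseteq B\subseteq B^2\subseteq\cdots$ lies in $\widetilde A$, so $\rho(J)<\infty$.

**Lemma 2.2.** *Fix an $\mathfrak m$-primary ideal $\mathfrak a$. For deep $Q$,*
$$Q:J=QB+(\mathfrak aQ:J).$$

*Proof.* We may assume $Q=(a_1,\dots,a_d)\subseteq J$. Then $QB\subseteq A$, and the inclusion $\supseteq$ is clear.

Let $J=(t_1,\dots,t_g)$, and define $h:A^g\to A^{g\times g}$ by $h(\alpha)=(t_k\alpha_j-t_j\alpha_k)_{j,k}$. Every $\alpha\in\ker h$ has the form $(t_js)_j$ with $s\in B$. Indeed, choose a nonzerodivisor $t=\sum\lambda_jt_j$ and take $s=\sum\lambda_j\alpha_j/t$.

Let $u\in Q:J$, and write $t_ju=\sum_i\alpha_{ij}a_i$. Then
$$\sum_i(t_k\alpha_{ij}-t_j\alpha_{ik})a_i=0.$$
If $Q\subseteq\mathfrak m^\ell$, Lemma 2.1(ii) shows that $h((\alpha_{ij})_j)$ has entries in $\mathfrak m^{\ell-c}$ for each $i$. For large $\ell$, (AR) gives $\alpha_{ij}\equiv t_js_i\pmod{\mathfrak a}$ with $s_i\in B$. Hence $u-\sum a_is_i\in\mathfrak aQ:J$. ∎

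## 3. Proofs of Theorems A and B

The main step is a determinant trick with only $p$ rows. The ideal $\mathfrak b$ takes care of the remaining directions.

**Proposition 3.1.** *There is an $\mathfrak m$-primary ideal $\mathfrak a\subseteq J$ such that, for deep $Q$,*
$$(\mathfrak aQ:J)^{p+1}\subseteq Q^p(Q:J).$$

*Proof.* **Choices independent of $Q$.** Choose $y_1,\dots,y_p\in J$ so that $(y_1,\dots,y_p)+\mathfrak b$ has finite colength. Let $y_{p+1},\dots,y_n$ generate $J\mathfrak b$. Put $z_k=y_k$ for $k\le p$ and $z_k=y_k^2$ for $k>p$. The ideals $(z)\subseteq(y)\subseteq J$ are $\mathfrak m$-primary.

Let $N=A^n/\langle z_ke_l-z_le_k\rangle$. The surjection $N\to(z)$, $e_k\mapsto z_k$, has kernel $H_1(z;A)$, which has finite length. For large $s$ this kernel meets $\mathfrak m^sN$ trivially. Fix such an $s$ and put $\mathfrak e=\mathfrak m^s(z)$. The surjection then has an $A$-linear section over $\mathfrak e$,
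$$\eta:\mathfrak e\longrightarrow N.$$
Put $\mathfrak a=J\mathfrak e$.

Now let $Q=(a_1,\dots,a_d)$ be deep enough that $I:=Q:J\subseteq\mathfrak e$. Put $I_0=\mathfrak aQ:J$, and take $u_1,\dots,u_p,v\in I_0$. We must show that $u_1\cdots u_pv\in Q^pI$.

**Step 1: a determinant.** For $k\le p$ write $y_ku_k=\sum_{l=1}^nq_{kl}y_l$ with $q_{kl}\in JQ$. In the Koszul complex of $y_1,\dots,y_n$, the element
$$\omega=\bigwedge_{k=1}^p\Bigl(u_ke_k-\sum_lq_{kl}e_l\Bigr)$$
is a product of cycles, hence a cycle. Let $\delta$ be its coefficient at $e_1\wedge\dots\wedge e_p$.

We have $JI_0\subseteq JQ$. So a product of $p$ factors from $I_0$ or $JQ$, at least one of them from $JQ$, lies in $JQ^p$. Therefore all coefficients of $\omega$ other than $\delta$ lie in $Q^p$, and
$$\delta\equiv u_1\cdots u_p\pmod{Q^p},\qquad J\delta\subseteq Q^p.\tag{2}$$

**Step 2: compatible lifts.** Let $F=A[T_1,\dots,T_d]_p$, which maps onto $Q^p$ by evaluation at $a$. We construct $\varphi_1,\dots,\varphi_n\in F$ with
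$$\varphi_k(a)=z_k\delta,\qquad z_k\varphi_l-z_l\varphi_k\in QF\quad\text{for all }k,l.\tag{3}$$

Write the Koszul differential as $\partial'+\partial''$, where $\partial'$ involves $y_1,\dots,y_p$ and $\partial''$ involves the other $y_l$. These operators anticommute and have square zero. The entries of $\partial''$ lie in $\mathfrak b$.

Let $\omega_i$ be the part of $\omega$ involving exactly $i$ indices greater than $p$. Then $\omega_0=\delta e_1\wedge\dots\wedge e_p$, and
$$\partial'\omega_0+\partial''\omega_1=0,\qquad \partial'\omega_1+\partial''\omega_2=0.$$
Lift the coefficients of $\omega_1$ and $\omega_2$ from $Q^p$ to $F$, obtaining $\tilde\omega_1$ and $\tilde\omega_2$. Define $\varphi_1,\dots,\varphi_p$ by
$$\Phi:=-\partial''\tilde\omega_1=\sum_{k=1}^p(-1)^{k-1}\varphi_k\,e_1\wedge\dots\wedge\widehat{e_k}\wedge\dots\wedge e_p.$$
Then $\Phi(a)=\partial'\omega_0$, so $\varphi_k(a)=y_k\delta$. Moreover,
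$$\partial'\Phi=\partial''\bigl(\partial'\tilde\omega_1+\partial''\tilde\omega_2\bigr).$$
The coefficients inside the parentheses vanish at $a$. By Lemma 2.1(i), the coefficients of $\partial'\Phi$ lie in $QF$. These coefficients are $\pm(y_k\varphi_l-y_l\varphi_k)$, which proves (3) for $k,l\le p$.

For $l>p$, use (2) to choose $\psi_l\in F$ with $\psi_l(a)=y_l\delta$, and put $\varphi_l=y_l\psi_l$. Then $\varphi_l(a)=z_l\delta$. For any $k$,
$$z_k\varphi_l-z_l\varphi_k=y_l(z_k\psi_l-y_l\varphi_k).$$
The form in parentheses vanishes at $a$, and $y_l\in\mathfrak b$. Lemma 2.1(i) completes the proof of (3).

**Step 3: the last factor.** By (3), the rule $e_k\mapsto\varphi_k$ defines a map $N\to F/QF$. Composing with $\eta$ gives an $A$-linear map $\theta:\mathfrak e\to F/QF$ such that
$$\theta(w)(a)\equiv w\delta\pmod{Q^{p+1}}\qquad(w\in\mathfrak e).$$
We have $v\in\mathfrak e$ and $Jv\subseteq Q\mathfrak e$. Hence
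$$J\theta(v)=\theta(Jv)\subseteq Q\theta(\mathfrak e)=0.$$
As $F$ is free, $\theta(v)\in IF/QF$. Thus $v\delta\in Q^pI$, and (2) gives $u_1\cdots u_pv\in Q^pI$. ∎

### Proof of Theorem B

*Upper bound.* Take $\mathfrak a$ from Proposition 3.1, and put $I=Q:J$ and $I_0=\mathfrak aQ:J$. For deep $Q$ we have $I=QB+I_0\subseteq J$ by Lemma 2.2.

Then $BI_0\subseteq A$ and $JBI_0\subseteq BJQ\subseteq Q$. So $BI_0\subseteq I$, and hence $(QB)I_0\subseteq QI$.

Let $n=\max\{p,\rho(J)\}$ and expand $(QB+I_0)^{n+1}$. The mixed terms lie in $QI^n$ by what we just proved. Proposition 3.1 gives $I_0^{n+1}\subseteq QI^n$. Finally, $(QB)^{n+1}=Q(QB)^n\subseteq QI^n$.

*Lower bound.* Choose $s$ with $\mathfrak m^s\widetilde A\subseteq A$, and a nonzerodivisor $t\in J\cap\mathfrak m^s$. By (AR) there is an $L$ such that
$$x\in\widetilde A,\quad t^2x\in\mathfrak m^L\widetilde A\quad\Longrightarrow\quad x\in A.\tag{4}$$
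Now put $I_0=\mathfrak m^LJQ:J$. Let $Q\subseteq\mathfrak m^{L+c}$ be deep enough that $I=QB+I_0$. Then $JI\subseteq JQ\widetilde A$. Hence for every $n\ge1$,
$$I^n=Q^nB^n+I_0I^{n-1},\qquad JI_0I^{n-1}\subseteq\mathfrak m^LQ^n\widetilde A.$$

Suppose $I^{n+1}=QI^n$. Then $n\ge1$, since $I\ne Q$. For $x\in B^{n+1}$ we have $a_1^{n+1}x\in I^{n+1}$, so
$$a_1^{n+1}x=f(a)+w,$$
where $f$ is a form of degree $n+1$ with coefficients in $B^n$, and $w\in QI_0I^{n-1}$. We can write $t^2w=g(a)$, where $g$ is a form of degree $n+1$ with coefficients in $\mathfrak m^L$.

The form $t^2(xT_1^{n+1}-f)-g\in A[T]$ vanishes at $a$. Let $f_1$ be the coefficient of $T_1^{n+1}$ in $f$. Lemma 2.1(ii) gives $t^2(x-f_1)\in\mathfrak m^L$. By (4), $x\in f_1+A\subseteq B^n$. Thus $\rho(J)\le n$. ∎

### Proof of Theorem A

Suppose first that $A$ is unmixed. Since $d\ge2$, the ideal $\mathfrak m$ is not invertible. So $A:\mathfrak m=\mathfrak m:\mathfrak m$ is a ring, $\rho(\mathfrak m)=1$, and Theorem B applies.

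In general put $W=H^0_{\mathfrak m}(A)$ and $\bar A=A/W$, so that $\nu(\bar A)=p$. We reduce to $\bar A$ as in [CT]. Choose $s\ge1$ with $\mathfrak m^s\cap W=0$. For deep $Q$ we have $Q\subseteq\mathfrak m^s$ and $Q\bar A:\mathfrak m\subseteq\mathfrak m^s\bar A$.

If $u\in\mathfrak m^s$ lifts an element of $Q\bar A:\mathfrak m$, then $\mathfrak mu\subseteq(Q+W)\cap\mathfrak m^s=Q$. Consequently
$$I\bar A=Q\bar A:\mathfrak m,\qquad I=(I\cap\mathfrak m^s)+(I\cap W).$$
Also $\mathfrak m(I\cap W)\subseteq Q\cap W=0$, so $I^2\subseteq\mathfrak m^s$. The unmixed case now gives
$$I^{p+1}\subseteq(QI^p+W)\cap\mathfrak m^s=QI^p.\qquad∎$$

## 4. Sharpness: proof of Theorem C

### 4.1. Koszul cycles

Let $R=k[x_1,\dots,x_d]$, $\mathfrak n=(x_1,\dots,x_d)$ and $\mathfrak q=(x_1^\ell,\dots,x_d^\ell)$. Let $K=R\otimes\bigwedge(e_1,\dots,e_d)$ be the Koszul algebra, with $\partial e_f=x_f$. Give $e_f$ the same multidegree as $x_f$. "Degree" means total degree in this grading.

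Put $Z_j=\partial K_{j+1}$. Thus $Z_0=\mathfrak n$, $Z_j\subseteq\mathfrak nK_j$ and $Z_iZ_j\subseteq Z_{i+j}$. For $\theta\in K$ and $b_0,\dots,b_j\in K_1$, the Leibniz rule gives
$$\partial\theta\cdot\partial(b_0\cdots b_j)=\sum_f(-1)^f\,\partial b_f\cdot\partial(\theta\,b_0\cdots\widehat{b_f}\cdots b_j).\tag{5}$$
Let $E_f=x_f^{\ell-1}e_f$, and let $V$ be the $k$-span of the $E_f$. We regard $\bigwedge V$ as a subalgebra of $K$.

**Lemma 4.1.** *The following hold for any number of variables and any $j\ge0$.*

*(a) In multidegrees belonging to $\ell\mathbb Z^d$, the module $\mathfrak q^sZ_j$ vanishes in degrees less than $(s+j+1)\ell$.*

*(b) The map $\partial$ induces an isomorphism $\bigwedge^{j+1}V\cong(Z_j\cap\mathfrak qK_j)/\mathfrak qZ_j$.*

*(c) If $\sum x_f^\ell\alpha_f=0$ is a homogeneous relation with $\alpha_f\in Z_j$, of degree different from $(j+2)\ell$, then every $\alpha_f\in\mathfrak qZ_j$.*

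*Proof.* Every multidegree occurring in $K_{j+1}$ has at least $j+1$ nonzero entries. This proves (a).

The elements $\partial(E_{f_0}\cdots E_{f_j})$ with $f_0<\dots<f_j$ are nonzero and have distinct multidegrees. By (a), the map in (b) is injective. Since $K$ resolves $k$, its target is $\operatorname{Tor}_{j+1}^R(R/\mathfrak q,k)$, which has dimension $\binom d{j+1}$. This proves (b).

Finally, $H_1(x_1^\ell,\dots,x_d^\ell;Z_j)\cong\operatorname{Tor}_{j+2}^R(R/\mathfrak q,k)$ is concentrated in degree $(j+2)\ell$. This proves (c). ∎

### 4.2. The ring

Write $y=x_{p+1}$ and $z=x_{p+2}$, and write $E_y,E_z$ accordingly. Choose distinct $\lambda_1,\dots,\lambda_p\in k$. For $1\le i\le p$ and $S\subseteq\{1,\dots,p\}$ put
$$\mathfrak c_i=(x_i,\ y-\lambda_iz,\ x_{p+3},\dots,x_d),\qquad\mathfrak c_S=\prod_{i\in S}\mathfrak c_i.$$

Let $\tau_S$ denote the standard monomials of the exterior algebra $\bigwedge(\tau_1,\dots,\tau_p)$. Inside the ordinary, unsigned tensor product $K\otimes_k\bigwedge(\tau)$, the subalgebra $C=\bigoplus_SK_{|S|}\tau_S$ is commutative. Define
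$$\mathfrak M=\bigoplus_S\mathfrak c_SZ_{|S|}\tau_S,\qquad\mathcal A=k\oplus\mathfrak M\subseteq C.$$
Let $A$ be the $\mathfrak M$-adic completion of $\mathcal A$.

The algebra $\mathcal A$ is finite and torsion-free over $R$, and $\mathcal A_{\rm red}=R$. Hence $A$ is unmixed of dimension $d$.

On the punctured spectrum of $R$, each $Z_j$ with $j\le p$ is locally free of positive rank. There $\mathfrak c_SZ_{|S|}$ is locally a sum of copies of $\mathfrak c_S$. Each $\mathfrak c_i$ has height $d-p\ge2$. So the non-Cohen–Macaulay locus of $A$ is $\bigcup_iV(\mathfrak c_i)$, and $\nu(A)=p$.

There are infinitely many $\ell>d$ for which the elements $\mu_i=\lambda_i^\ell$ are distinct. Fix one, and put $Q=\mathfrak q\mathcal A$ and $I=Q:\mathfrak M$. These ideals are $\mathfrak M$-primary, so we may compute in $\mathcal A$.

Choose homogeneous $b_i,b_i'\in\mathfrak c_iK_1$ with
$$b_i=E_i,\qquad\partial b_i'=y^\ell-\mu_iz^\ell.$$
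This is possible because $y^\ell-\mu_iz^\ell\in(y-\lambda_iz)\mathfrak n$. We take $b'_i\in(y-\lambda_iz)K_1$. Put
$$u_i=\partial(b_ib_i')\,\tau_i\in\mathfrak M.$$
For $\theta\in\mathfrak c_SK_{|S|+1}$, identity (5) gives $\partial\theta\cdot\partial(b_ib_i')\in\mathfrak q\,\mathfrak c_S\mathfrak c_iZ_{|S|+1}$. Hence $u_i\in I$. We shall prove
$$u_1\cdots u_p\notin QI^{p-1}.\tag{6}$$
Together with Theorem A, this gives $r_Q(I)=p$ for all large admissible $\ell$.

Setting $x_f=e_f=0$ for $f>p+2$ maps $\mathcal A$ onto the corresponding ring of dimension $p+2$. This map sends $Q$ and the $u_i$ to their counterparts, and sends $I$ into its counterpart. So **in proving (6) we may assume $d=p+2$**.

### 4.3. Proof of (6)

Put $D=d(\ell-1)$, so that $D>(p+1)\ell$. Let
$$N_j=\{c\in Z_j:\mathfrak nc\subseteq\mathfrak qK_j\}.$$
The socle of $K_j/\mathfrak qK_j$ lies in degree $D+j$. By Lemma 4.1(b),
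$$\text{every homogeneous }c\in N_j\text{ of degree}<D\text{ lies in }\partial\textstyle\bigwedge^{j+1}V+\mathfrak qZ_j.\tag{7}$$
It follows that
$$N_jZ_i\subseteq\mathfrak qZ_{i+j}\qquad(i+j\le p).\tag{8}$$
For elements of $N_j$ of degree less than $D$, this follows from (7) and (5). For elements of degree at least $D$, the product lies in $Z_{i+j}\cap\mathfrak qK_{i+j}$ and has degree greater than $(i+j+1)\ell$, so Lemma 4.1(b) applies.

Write $I=\bigoplus_SI_S\tau_S$. Each $I_S$ is a graded submodule of $N_{|S|}$.

**Lemma 4.2.** *If $j=|S|\ge2$, every homogeneous $c\in I_S$ of degree less than $D$ lies in $\mathfrak qZ_j$.*

*Proof.* By (7), we may assume that $\deg c=(j+1)\ell$ and write
$$c=\partial\gamma+\sum_fx_f^\ell\eta_f,\qquad\gamma\in\textstyle\bigwedge^{j+1}V,\quad\eta_f\in Z_j.$$
Here $\partial\gamma=\sum_fx_f^\ell\gamma_f$, where $\gamma_f\in\bigwedge^jV$ is the contraction of $\gamma$ with the dual basis vector $E_f^*$. We show that $\gamma=0$.

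Fix $i\in S$. Since $x_i\partial\gamma=\partial(e_i\partial\gamma)$, we have
$$x_ic=\sum_fx_f^\ell\bigl(\partial(e_i\gamma_f)+x_i\eta_f\bigr).$$
On the other hand, $x_ic\in\mathfrak q\mathfrak c_iZ_j$, because $c\in I_S$. Comparing the two expressions gives a relation of degree $(j+1)\ell+1$. By Lemma 4.1(c),
$$\partial(e_i\gamma_f)\in(\mathfrak q+\mathfrak c_i)Z_j\quad\text{for all }f.\tag{9}$$

Let $R'=R/\mathfrak c_i$, the polynomial ring in $z$ and the $x_h$ with $h\le p$, $h\ne i$. Use primes for the objects of §4.1 attached to $R'$. Let $\pi:K\to K'$ be the map of differential graded algebras given by
$$x_i,e_i\mapsto0,\qquad y\mapsto\lambda_iz,\qquad e_y\mapsto\lambda_ie_z.$$
It maps $V$ onto $V'$ with kernel $\Pi_i=\langle E_i,\ E_y-\mu_iE_z\rangle$.

Let $\iota$ be the $R$-linear contraction with $e_i^*$. It anticommutes with $\partial$. Thus $\pi\iota$ kills $\mathfrak c_iZ_j$ and sends $\mathfrak qZ_j$ into $\mathfrak q'Z'_{j-1}$. It sends $\partial(e_i\gamma_f)$ to $-\partial\pi(\gamma_f)$. By (9) and Lemma 4.1(b) for $R'$, we get $\pi(\gamma_f)=0$ for all $f$.

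So every contraction of $\gamma$ vanishes in $\bigwedge^j(V/\Pi_i)$. Let $v,v'$ be a basis of $\Pi_i$, and write
$$\gamma=\beta_0+v\beta_1+v'\beta_2+vv'\beta_3,$$
with the $\beta$'s in the exterior algebra of a complement of $\Pi_i$. Contracting with the dual basis vectors gives $\beta_0=\beta_1=\beta_2=0$. Hence $\Pi_i\wedge\gamma=0$.

This holds for all $i\in S$. Since $j\ge2$ and the $\mu_i$ are distinct, $\sum_{i\in S}\Pi_i$ has dimension $j+2$. But the vectors annihilating a nonzero element of $\bigwedge^{j+1}V$ form a space of dimension at most $j+1$. So $\gamma=0$. ∎

Let $w=\prod_{i=1}^p\partial(b_ib_i')\in Z_p$, an element of degree $2p\ell$. Suppose that (6) fails. Then $w$ is a $k$-linear combination of products
$$x_f^\ell c_1\cdots c_{p-1}$$
of degree $2p\ell$. Here each $c_h\in I_{S_h}$ is homogeneous, and the sets $S_h$, possibly empty, partition $\{1,\dots,p\}$. Some $S_h$ has at least two elements.

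In each such product, some $c_h$ lies in $\mathfrak qZ_{|S_h|}$. Otherwise (7) gives $\deg c_h\ge(|S_h|+1)\ell$ for all $h$, and Lemma 4.2 makes this strict when $|S_h|\ge2$. The degree of the product would then exceed $\ell+(2p-1)\ell=2p\ell$.

Applying (8) to the remaining $p-2$ factors puts each product in $\mathfrak q^pZ_p$. Hence $w\in\mathfrak q^pZ_p$.

Now put
$$w_i=\partial\bigl(E_i(E_y-\mu_iE_z)\bigr)=x_i^\ell(E_y-\mu_iE_z)-(y^\ell-\mu_iz^\ell)E_i\in N_1.$$
The element $b_i'-(E_y-\mu_iE_z)$ is a cycle, so $\partial(b_ib_i')\equiv w_i\pmod{\mathfrak qZ_1}$. By (8), $w\equiv w_1\cdots w_p\pmod{\mathfrak q^pZ_p}$. Thus $w_1\cdots w_p\in\mathfrak q^pZ_p$.

However, $w_1\cdots w_p\ne0$, since its coefficient at $E_1\cdots E_p$ is $\pm\prod_i(y^\ell-\mu_iz^\ell)$. It has degree $2p\ell$, and all its multidegrees lie in $\ell\mathbb Z^d$. This contradicts Lemma 4.1(a), and proves (6).

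### 4.4. Domains

Start with any ring $A$ of §4.2, of dimension $d\ge p+2$. We construct a domain of dimension $d+1$ with the required properties.

We have $A\subseteq\widehat C=C_0[[x_1,\dots,x_d]]$, where $C_0$ is an Artinian local $k$-algebra with residue field $k$. Write $C_0$ as a quotient of $k[[Y_1,\dots,Y_g]]/(Y)^h$ with $h\ge2$.

Substitute $Y_i\mapsto t^{L+h^i}$ with $L\gg0$. The monomials of degree less than $h$ then have distinct orders in $t$, all smaller than the orders of the other monomials. So the kernel of the substitution lies in $(Y)^h$. Its image $\Gamma\subseteq k[[t]]$ is therefore a one-dimensional complete domain that maps onto $C_0$. Choose $\xi\ne0$ in the kernel of $\Gamma\to C_0$.

The Cohen–Macaulay domain $\Sigma=\Gamma[[x_1,\dots,x_d]]$ maps onto $\widehat C$. Call the kernel $\mathfrak k$, and let $A'\subseteq\Sigma$ be the preimage of $A$. Then $A'$ is finite over $k[[x,\xi]]$, so it is a complete local domain of dimension $d+1$.

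At primes not containing $\mathfrak k$, the rings $A'$ and $\Sigma$ agree. Let $P\supseteq\mathfrak k$ be a prime containing no $\mathfrak c_i$. There $\Sigma/A'=\widehat C/A$ is free over the corresponding localization of $k[[x]]$, so it has depth $\dim A'_P-1$. By the depth lemma, $A'_P$ is Cohen–Macaulay. Hence $\nu(A')\le p$.

Put $Q'=(x_1^\ell,\dots,x_d^\ell,\xi^\ell)A'$ and $I'=Q':\mathfrak m_{A'}$. We claim that each $u_i$ lifts to $I'$. Put $a=\partial b_i$ and $a'=\partial b_i'$. Lift $b_i\tau_i$ and $b_i'\tau_i$ to $\beta,\beta'\in\Sigma$. Then $\tilde u_i=a\beta'-a'\beta$ lifts $u_i$.

The ideal $\mathfrak m_{A'}$ is generated by the lifts $\alpha$ of the elements $(\partial\theta)\tau_S$, where $\theta\in\mathfrak c_SK_{|S|+1}$ may be zero. Let $\vartheta\in\Sigma$ lift $(-1)^{|S|+1}\theta\tau_S\tau_i$. Then
$$\alpha\tilde u_i=a(\alpha\beta'+a'\vartheta)-a'(\alpha\beta+a\vartheta).$$
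The expressions in parentheses lift $\partial(\theta b_i')\tau_S\tau_i$ and $\partial(\theta b_i)\tau_S\tau_i$, which belong to $A$. So $\alpha\tilde u_i\in Q'$, proving the claim.

The surjection $A'\to A$ sends $Q'$ onto $QA$ and $I'$ into $IA$. By (6), $r_{Q'}(I')\ge p$. Theorem A forces $\nu(A')=p$, and $r_{Q'}(I')=p$ for large admissible $\ell$. This completes the proof of Theorem C. ∎

## 5. Unmixedness cannot be dropped

**Proposition 5.1.** *For every $e\ge3$ there is a complete reduced local ring of dimension two, Cohen–Macaulay away from the closed point, in which every power of $\mathfrak m$ contains a parameter ideal $Q$ with $r_Q(Q:\mathfrak m)\ge e-1$.*

*Proof.* Consider the set of integers
$$M=[3e,4e-1]\cup\{5e-2\}\cup[6e,\infty).$$
Then $\{0\}\cup M$ is a semigroup, and
$$M+1\subseteq M':=M\cup(M+e)=[3e,5e-1]\cup\{6e-2\}\cup[6e,\infty).$$
Let $(H,\mathfrak h)$ be the ring $k[[t^n:n\in M]]$, and let $A=k[[X,Y]]\times_kH$. For $\ell\ge6e$ put
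$$Q=(X^\ell+t^\ell,\ Y^\ell+t^{\ell+e}),\qquad I=Q:\mathfrak m.$$
These parameter ideals lie in arbitrarily high powers of $\mathfrak m$.

Every relation on $X^\ell,Y^\ell$ has nonunit coefficients. So $Q\cap\mathfrak h=\mathfrak hQ$, which is the monomial ideal with exponent set $\ell+M'$. In particular $t^{\ell+1}\in I$.

Multiplying an element of $I$ by $t^{3e}$ and by $t^{5e-2}$ shows that its image in $H$ lies in $t^\ell(k+kt+t^ek[[t]])$. The image of $Q$ lies in $t^\ell(k+t^ek[[t]])$. Hence no element in the image of $QI^{e-2}$ involves the monomial $t^{(e-1)\ell+e-1}$. This monomial is $(t^{\ell+1})^{e-1}\in I^{e-1}$, so $I^{e-1}\ne QI^{e-2}$. ∎
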